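# Sphere-plate Casimir interaction in $(D+1)$-dimensional spacetime beyond the next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Casimir energy of a massless scalar field between a sphere and a plate in $(D+1)$-dimensional Minkowski spacetime, with Dirichlet or Neumann conditions on each body. Let $\varepsilon$ be the ratio of the gap to the radius. We prove that the corrections to the proximity force approximation form a series in integer powers of $\varepsilon$, with relative error $O(\varepsilon^{D/2-\delta})$ for every $\delta>0$. Each coefficient is a finite rational combination of ratios of zeta values. The next-to-next-to-leading order coefficient is found in closed form for all $D\ge5$, and also for $D=4$ with mixed conditions. We also derive elementary formulas for the energy that hold uniformly at all separations. Their relative error is $O(D^{-2})$ for a Dirichlet sphere and $O(D^{-1})$ for a Neumann sphere.

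## I. Introduction

The sphere-plate geometry is the main testing ground for the proximity force approximation (PFA). Its Casimir energy is given exactly by the TGTG formula [1], but the behavior of this infinite determinant at small separation is hard to extract. Let $a$ be the radius, $L$ the distance from the center to the plate, and $\varepsilon=(L-a)/a$. For $D=3$, the correction of relative order $\varepsilon$ was obtained from the TGTG formula in [2] and from the derivative expansion in [3].

Teo [4] derived the TGTG formula for general $D$. That paper also gives the leading term at large separation and the correction of order $\varepsilon$, whose coefficient grows like $-D/4$. The two-derivative term of the derivative expansion is known for general $D$ [5]. Later work treated two spheres and finite temperature to the same order [6], and the classical limit was solved exactly for Dirichlet conditions [7].

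Less is known beyond first order. For $D=3$, a term $\varepsilon^{3/2}$ is seen numerically and is partly accounted for in [8]. Fosco and Mazzitelli [9] recently showed that the Neumann zero mode adds nonlocal terms starting at $D$ derivatives, and computed the effect for a cylinder in $D=3$. For $D\ge4$ we know of no second-order sphere-plate coefficient, no estimate of the remainder, and no closed formula at intermediate separations.

This paper supplies all three. The formulas valid at all separations are (16) and (17). The small separation expansion with its remainder is (25), and the second-order coefficient is given by (29) and (31). We also correct the first-order coefficients listed for $D=4$ in [4].

We use the expansion in round trips in the plane wave basis, as in [10], and the bispherical coordinates used in [7]. Rayleigh's form of the boundary condition, the Magnus series and the parametrix method are standard tools. The key step is to show that each small separation coefficient of the $r$-th round trip is an even polynomial in $r$. At second order this polynomial is fixed by $r=1$, $r=2$ and ray optics.

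## II. The Casimir interaction in the plane wave basis

We set $\hbar$, the speed of light and $a$ equal to 1. The sphere is centered at the origin and the plate is at $x_1=L=1+\varepsilon$. Let $D\ge3$, $n=D-1$ and $\nu=(D-2)/2$. In a label such as DN, the first letter refers to the sphere. We put $\sigma=1$ for DD and NN, and $\sigma=-1$ otherwise. We put $\chi=0$ for a Dirichlet sphere and $\chi=1$ for a Neumann sphere.

### A. The round trip operator

Let $\kappa>0$ be the imaginary frequency. On spherical harmonics of degree $l$, define $\lambda=l+\nu$ and
$$Z=\lambda^2+\kappa^2,\quad f=\frac{\kappa I_\lambda'(\kappa)}{I_\lambda(\kappa)},\quad \tilde f=-\frac{\kappa K_\lambda'(\kappa)}{K_\lambda(\kappa)},\quad \Lambda=f-\nu,\quad g=\tilde f-f .$$
The Wronskian gives $f+\tilde f=1/(I_\lambda K_\lambda)$. Hence the T-matrix elements in [4] are $I_\lambda^2\mathcal T^{\rm D}$ and $-I_\lambda^2\mathcal T^{\rm N}$, where
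$$\mathcal T^{\rm D}=2\Lambda+2\nu+g,\qquad \mathcal T^{\rm N}=\Lambda+\frac{\Lambda^2}{\Lambda+2\nu+g}.\tag{1}$$
We regard these as operators on $L^2(S^n)$. They satisfy $0<\mathcal T^{\rm N}\le\mathcal T^{\rm D}$.

For $k\in\mathbb R^n$ and $x=(x_2,\dots,x_D)$, let
$$q=\sqrt{\kappa^2+k^2},\qquad c=\kappa^2/q^2,\qquad \varphi=qx_1+ik\cdot x,\qquad u_k=e^\varphi .$$
The free Green function with its source reflected in the plate is $(2\pi)^{-n}\int dk\,(2q)^{-1}e^{-2Lq}\,u_k\otimes\bar u_k$. By cyclicity of the trace, the TGTG formula becomes
$$E=\frac1{2\pi}\int_0^\infty d\kappa\,{\rm Tr}\ln(1-\sigma M)=-\frac1{4\pi}\sum_{r\ge1}\frac{\sigma^r}{r}F_r,\qquad F_r=\int_{-\infty}^\infty d\kappa\,{\rm Tr}\,M^r .\tag{2}$$
Here $M$ is extended evenly in $\kappa$. It is the positive operator on $L^2(\mathbb R^n)$ with kernel
$$M(k,k')=(2\pi)^{-n}(4qq')^{-1/2}e^{-L(q+q')}\,(u_k,\mathcal Tu_{k'}).$$

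By the addition theorem, $(u_k,\mathcal Tu_{k'})$ depends on $k,k'$ only through $qq'+k\cdot k'$. Equivalently, it depends only on
$$w=\sqrt{(q+q')^2-|k-k'|^2}\ge2\kappa .$$
It therefore equals its diagonal value at $q=w/2$.

On the diagonal, write $\langle A\rangle=(u_k,Au_k)/\|u_k\|^2$, where $\|u_k\|^2=(2\pi)^{D/2}w^{-\nu}I_\nu(w)$. Since $\Lambda$ is the interior Dirichlet-to-Neumann map, $\Lambda u_k=\varphi u_k$. Under the weight $|u_k|^2=e^{wx_1}$, each $x_i^2$ with $i\ge2$ has mean $I_{\nu+1}/(wI_\nu)$. Hence
$$\langle\Lambda\rangle=\rho=\frac{wI_{\nu+1}(w)}{2I_\nu(w)},\qquad \langle\Lambda^2\rangle=\langle|\varphi|^2\rangle=q^2-\tfrac12(2\nu+c)\rho .\tag{3}$$
Define $s$ by $I_\nu(w)\langle\mathcal T\rangle=(w/2\pi)^{1/2}e^w s(w,c)$. Then
$$M(k,k')=\frac{w^{1-n/2}\,s(w,4\kappa^2/w^2)}{(2\pi)^{n/2}\sqrt{4qq'}}\exp\Big(-\varepsilon(q+q')-\frac{|k-k'|^2}{q+q'+w}\Big).\tag{4}$$

We use the known inequalities [11], valid for $\lambda\ge\frac12$:
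$$\max\Big\{\lambda,\sqrt{\kappa^2+(\lambda+1)^2}-1\Big\}<f<\sqrt Z<\tilde f<1+\sqrt{\kappa^2+(\lambda-1)^2}.\tag{5}$$
Together with $\sqrt{\kappa^2+(\lambda\pm1)^2}\le\lambda\pm1+\kappa^2/(2\lambda\pm2)$ for $\lambda>1$, they give
$$0<g<2,\qquad g\le2\kappa^2/Z\quad(\lambda\ge2).\tag{6}$$
In particular $\langle\mathcal T\rangle\le w+D$, so
$$0<M(k,k')\le C(qq')^{-1/2}\exp\Big(-\varepsilon(q+q')-\frac{|k-k'|^2}{2(q+q')}\Big).\tag{7}$$

### B. Expansion of the amplitude

The Debye expansions [12] express $f/\sqrt Z$ and $\tilde f/\sqrt Z$ as series in $Z^{-1/2}$, with coefficients polynomial in $\kappa^2/Z$. They follow from the Riccati equations $\kappa f'=Z-f^2$ and $\kappa\tilde f'=\tilde f^2-Z$. They are uniform as $Z\to\infty$, because these equations damp an error at a rate comparable to $\sqrt Z$ as $\ln\kappa$ increases or decreases, respectively. In particular $g=\kappa^2/Z+O(Z^{-1})$.

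For a polynomial $P(\varphi)$, the form of the Laplacian on $S^n$ gives
$$(Z-q^2)(Pe^\varphi)=e^\varphi\big[(\varphi^2-\kappa^2)(P''+2P')+n\varphi P'+(\varphi^2-q^2+n\varphi+\nu^2)P\big].$$
Under the weight $e^{wx_1}$, the variable $\varphi-q$ has size $q^{1/2}$. Each application of $Z-q^2$ therefore costs at most $q^{3/2}$, and $\langle(Z-q^2)^{2m}\rangle=O(q^{3m})$. By Laplace's method, every moment has an expansion in integer powers of $q$, with coefficients polynomial in $c$.

Now Taylor expand the Debye series about $Z=q^2$. The range $|Z-q^2|>q^2/2$ is negligible by the moment bound. This gives, for every $N$ and uniformly in $0<c\le1$ and $w\ge1$,
$$s(w,c)=1+\sum_{j=1}^{N-1}s_j(c)w^{-j}+O(w^{-N}),\tag{8}$$
where the $s_j$ are polynomials.

The first two moments are
$$\langle Z-q^2\rangle=\tfrac12(2\nu+c)q+O(1),\qquad \langle(Z-q^2)^2\rangle=2(1-c)q^3+O(q^2).$$
Put $d_0=D-2+c$ and $d_1=c(6-D-5c)$. Then
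$$\langle2\nu+g\rangle=d_0+\frac{d_1}{w}+O(w^{-2}),\qquad \Big\langle\frac{(2\nu+g)^2}{\Lambda+2\nu+g}\Big\rangle=\frac{2d_0^2}{w}+O(w^{-2}).$$
The Hankel coefficients of orders $\nu$ and $\nu+1$ are
$$a_1=\frac{(D-1)(D-3)}8,\quad a_2=\frac{a_1(D+1)(D-5)}{16},\quad a_1'=\frac{D^2-1}8,\quad a_2'=\frac{a_1'(D^2-9)}{16}.$$
Write $\mathcal T^{\rm N}=2\Lambda-(2\nu+g)+(2\nu+g)^2/(\Lambda+2\nu+g)$. From (1) and (3) we find
$$s_1=-a_1'\pm d_0,\qquad s_2=a_2'\mp(a_1d_0-d_1)+2\chi d_0^2 .\tag{9}$$
Here and in Section V, the upper sign is for a Dirichlet sphere.

### C. The boundary condition

Let $z=L-x_1$. Near its pole the sphere is $z=\psi(x)=\varepsilon+1-\sqrt{1-x^2}$. The wave $e^{-qz+ik\cdot x}$ is scattered into
$$(2\chi-1)\int dk'\,(q/q')^{1/2}M(k,k')\,e^{q'z+ik'\cdot x}.$$
By (7) this integral is analytic for $z<\varepsilon+\frac12$. We may therefore impose the boundary condition on it near the pole. For small $x$ this gives
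$$\int dk'\,M(k,k')\,q'^{\chi-\frac12}W_1(k',x)e^{ik'\cdot x}=q^{\chi-\frac12}W_{-1}(k,x)e^{ik\cdot x},\tag{10}$$
where
$$W_\tau(k,x)=\Big(1-i\chi\tau\frac{k\cdot\nabla\psi}q\Big)e^{\tau q\psi(x)} .$$
At $x=0$, (10) says that the positive symmetric kernel $e^{\varepsilon q}Me^{\varepsilon q'}$ fixes the positive function $q^{\chi-1/2}$. The Schur test then yields
$$0\le M\le e^{-2\varepsilon|\kappa|}.\tag{11}$$

## III. Large dimension behavior at arbitrary separation

The identities in this section hold for all $D\ge3$. In the estimates $D\ge6$, and all constants are independent of both $D$ and $L$.

Put $\ell=\sqrt{L^2-1}$. Let $\mathbb E$ be the average in which $w=2q$ has density proportional to $w^\nu I_\nu(w)e^{-Lw}$, the direction of $(k,\kappa)\in\mathbb R^D$ is uniform, and $l$ has the spectral distribution of $u_k$. Denoting direction averages by a bar, $\bar c=1/D$ and $\overline{c^2}=3/(D(D+2))$.

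From $\int_0^\infty w^\nu I_\nu(w) e^{-Lw}dw=2^\nu\pi^{-1/2}\Gamma(\nu+\frac12)\ell^{-n}$ we get
$$F_1=4\pi A_D\,\ell^{-n}\,\mathbb E\,\mathcal T,\qquad A_D=\frac{\Gamma(\frac{D-1}2)}{2^{D+1}\sqrt\pi\,\Gamma(\frac D2)}.\tag{12}$$
The same integral, its $L$-derivatives and (3) give
$$\Lambda_0:=\mathbb E\Lambda=\frac n{2\ell^2},\qquad \mathbb Eq^2=\frac{n+2}n\Lambda_0^2+\frac{n+1}2\Lambda_0,\qquad {\rm Var}\,\Lambda\le\frac{2\Lambda_0^2}n+\Lambda_0 .\tag{13}$$

*Dirichlet sphere.* By Chebyshev's inequality, the event $\Lambda+\nu<(\Lambda_0+\nu)/2$ has probability at most $8/n+1/\nu$. On it we use $g<2$. Off it, (5) and (6) give $g\le8\kappa^2/(\Lambda_0+\nu)^2$. Also $\mathbb E\kappa^2=\mathbb Eq^2/D\le C(\Lambda_0+\nu)^2/D$. Hence $\mathbb Eg\le C/D$, and
$$\mathbb E\mathcal T^{\rm D}=(2\Lambda_0+2\nu)\big(1+O(D^{-2})\big).$$

*Neumann sphere.* Let $t(\Lambda)=\Lambda+\Lambda^2/(\Lambda+2\nu)$. By (6), $|\mathcal T^{\rm N}-t(\Lambda)|\le\Lambda/(4\nu)$. Moreover,
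$$t(\Lambda)-t(\Lambda_0)-t'(\Lambda_0)(\Lambda-\Lambda_0)=\frac{4\nu^2(\Lambda-\Lambda_0)^2}{(\Lambda_0+2\nu)^2(\Lambda+2\nu)} .$$
By (13), the mean of the right side is $O(\Lambda_0/D)$. Since $t(\Lambda_0)\ge\Lambda_0$,
$$\mathbb E\mathcal T^{\rm N}=t(\Lambda_0)\big(1+O(D^{-1})\big)=\frac{2\Lambda_0+2\nu}{2L^2-1}\big(1+O(D^{-1})\big).$$

*Further round trips.* In ${\rm Tr}\,M^2$, regard $(q,k)$ and $(q',-k')$ as Minkowski momenta of mass $|\kappa|$. Their sum has invariant mass $w$, and the two-body phase space is
$$\frac{|S^{n-1}|}{4w}\Big(\frac{w^2}4-\kappa^2\Big)^{(n-2)/2}.$$
Integrating $e^{-2L(q+q')}$ over the total momentum at fixed $w$ gives $2w^n(\pi/Lw)^\nu K_\nu(2Lw)\,dw$. The integral over $\kappa$ gives $c=4\kappa^2/w^2$ the same distribution as the direction average above. Therefore
$$F_2=4\pi A_D\,\ell^{-n}\,\mathbb E\Big[2(2L)^{-\nu}e^{Lw}K_\nu(2Lw)I_\nu(w)\langle\mathcal T\rangle^2\Big].\tag{14}$$
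Any function of $\kappa$ may be inserted on both sides.

Since $e^wK_\nu(w)$ decreases, $e^{Lw}K_\nu(2Lw)\le K_\nu(w)$. By (3), (5), (6) and the Wronskian, $I_\nu(w)K_\nu(w)\langle\mathcal T\rangle\le2$. By (11),
$$\sum_{r\ge2}\frac{{\rm Tr}\,M^r}r\le\Big[1+\ln\Big(1+\frac1{2\varepsilon|\kappa|}\Big)\Big]{\rm Tr}\,M^2 .$$
The bracket is at most $C(1+(\varepsilon|\kappa|)^{-1/4})$.

By (5), $w^\nu I_\nu(w)e^{-w}$ increases. So $\varepsilon w$ stochastically dominates a unit exponential variable, and $\mathbb E(\varepsilon w)^{-1/2}\le\sqrt\pi$. Also $\overline{c^{-1/4}}\le CD^{1/4}$, and $\mathbb E\langle\mathcal T\rangle^2\le C(\Lambda_0+\nu)^2$ by (13). The Cauchy-Schwarz inequality now gives, for either sphere,
$$\sum_{r\ge2}\frac{F_r}r\le CD^{1/8}(2L)^{-\nu}F_1^{\rm D}.\tag{15}$$
Since $F_1^{\rm D}\le CL^2F_1^{\rm N}$ and $\nu\ge2$, this is exponentially small in $D$ relative to $F_1$ in both cases.

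Restoring $a$, we have proved that **uniformly in $L>a$**,
$$E^{\rm DD/DN}=\mp A_D\,a^{D-2}\,\frac{(D-2)L^2+a^2}{(L^2-a^2)^{\frac{D+1}2}}\Big(1+O(D^{-2})\Big),\tag{16}$$
$$E^{\rm NN/ND}=\mp A_D\,a^{D}\,\frac{(D-2)L^2+a^2}{(2L^2-a^2)(L^2-a^2)^{\frac{D+1}2}}\Big(1+O(D^{-1})\Big).\tag{17}$$

As $L\to\infty$, the explicit factor in (16) is exactly the leading term found in [4]. Dividing (16) by the PFA gives
$$\Big(1+\frac\varepsilon2\Big)^{-\frac{D+1}2}\Big[1+\frac{D-2}{D-1}\varepsilon(2+\varepsilon)\Big]\Big(1+O(D^{-2})\Big).$$
Thus for $D\to\infty$ at fixed $D\varepsilon$, the ratio to the PFA tends to $e^{-D\varepsilon/4}$, for all four boundary conditions. The coefficient $-D/4$ of [4] is the first term of this exponential.

## IV. Structure of the corrections to the proximity force approximation

In this section $D$ is fixed. Constants may depend on $D$ and on the order of an expansion, but not on $\varepsilon$, $\kappa$, $k$ or $r$.

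### A. The formal logarithm of $M$

Regard $k$ as a position variable and $x$ as $-i\nabla_k$. A symbol $A(k,x)$ then stands for the operator that multiplies $e^{ik\cdot x}$ by $A(k,x)$. Symbols compose by $\sum_\alpha\partial_x^\alpha A\,(-i\partial_k)^\alpha B/\alpha!$.

Consider formal series of terms $\varepsilon^px^\alpha P$, where $P$ is a polynomial in $k$ and $q^{\pm1}$, homogeneous of degree $1-b$. We say that such a term has *order* $1-b$ and *weight* $2p+|\alpha|+b-1$. Composition adds weights, and $W_\tau-1$ has positive weight. Motivated by (10), define a formal series $H$ by
$$e^{-H}=q^{\chi-\frac12}\,W_{-1}W_1^{-1}\,q^{\frac12-\chi}.\tag{18}$$
It has two properties.

*(i) Only odd weights occur in $H$.* Both $q\psi$ and $k\cdot\nabla\psi/q$ contain only odd weights. The automorphism $(-1)^{\rm weight}$ therefore exchanges $W_1$ and $W_{-1}$. So it sends $H$ to $-H$.

*(ii) $H$ has order at most one.* Write $\partial_\tau W_\tau=G_\tau W_\tau$ as an operator product. For the symbols this reads
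$$G_\tau+\sum_{\alpha\ne0}\frac{\partial_x^\alpha G_\tau}{\alpha!}\,\frac{(-i\partial_k)^\alpha W_\tau}{W_\tau}=\partial_\tau\ln W_\tau .$$
The last quotient on the left has order at most zero and weight at least $|\alpha|+1$. Iteration shows that $G_\tau$ has order at most one. The Magnus series [13] expresses $\ln(W_{-1}W_1^{-1})$ through commutators of the $G_\tau$. Commutators preserve this bound on the order, as does conjugation by a power of $q$.

Let $h(k,x)=q(2\varepsilon+x^2)+\cdots$ be the order-one part of $H$. At order one, commutators become Poisson brackets. The equation for $G_\tau$ becomes the Hamilton-Jacobi equation for the generating function $k\cdot x-i\tau q\psi(x)$. The flow of $h$ therefore relates two eikonals of opposite branch that agree on the sphere. In other words, $h$ generates the round trip of rays, and it does not depend on the boundary condition.

### B. The diagonal of $M^r$

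Fix $k_0$ with $q_0\ge1$. Put $\eta=q_0^{-1/2}$, $t=\varepsilon q_0$ and $k=k_0+y/\eta$. Let $\mathcal M(y,y')=\eta^{-n}M(k,k')$.

Taylor expansion of (4) and (8) in $\eta$ gives kernels $\mathcal M_j$, each a polynomial in $y,y',t$ times $e^{-2t-|y-y'|^2/4}$. For $|y|,|y'|\le1/(4\eta)$,
$$\Big|\mathcal M-\sum_{j<N}\eta^j\mathcal M_j\Big|\le C\eta^N(1+|y'|)^Ne^{-|y-y'|^2/6}.\tag{19}$$
This is uniform in $t\ge0$, because $e^{-\varepsilon(q+q')}\le e^{-3t/2}$ absorbs the powers of $t$. By (7), the part of $\mathcal M$ with $|y'|\le1/(8\eta)$ and $|y|>1/(4\eta)$ has Hilbert-Schmidt norm smaller than any power of $\eta$.

The Taylor coefficients of (10) in $x$ are identities for moments of $M$. Expanding them in $\eta$ shows that $\sum\eta^j\mathcal M_j$ and $e^{-H}$ act in the same way on polynomials in $y$. A polynomial times a Gaussian is determined by its moments, so the two formal kernels coincide.

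By (i) and (ii), a term of $H$ has weight $2m+1$ with $m\ge0$, and has $b\ge0$. In the new variables it is a sum of terms
$$\eta^j\,t^p\,y^\beta\partial_y^\alpha,\qquad j=2m+b+|\beta| .$$
The part with $j=0$ is $2t-\Delta_y$. With $y=\sqrt r\,Y$,
$$r\cdot\eta^jt^py^\beta\partial_y^\alpha=(\eta\sqrt r)^j\,r^{-2m}\,(rt)^pY^\beta\partial_Y^\alpha .$$
Apply Duhamel's formula, using $e^{\tau\Delta}Ye^{-\tau\Delta}=Y+2\tau\partial_Y$. The coefficient of $\eta^j$ in $e^{-rH}\delta_0$ is then
$$\Psi_{r,j}(y)=(4\pi r)^{-n/2}e^{-2rt-y^2/4r}\sum_{0\le m\le j/2}r^{j/2-2m}\,\pi_{j,m}\big(y/\sqrt r,\,rt,\,k_0/q_0\big).\tag{20}$$
The $\pi_{j,m}$ are polynomials with rational coefficients, independent of $r$. They have parity $(-1)^j$ in their first argument.

Let $\Psi_r=\sum_{j<N}\eta^j\Psi_{r,j}$ and suppose $r\eta^2\le1$. The formal identity $e^{-H}e^{-rH}=e^{-(r+1)H}$ gives
$$\mathcal M\Psi_r-\Psi_{r+1}=\sum_{j<N}\eta^j\Big(\mathcal M-\sum_{i<N-j}\eta^i\mathcal M_i\Big)\Psi_{r,j}.$$
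By (19) and (20), this is $O((r\eta^2)^{N/2})$, both in $L^2$ and at $y=0$. The range $|y'|>1/(8\eta)$ contributes only $O(e^{-1/(Cr\eta^2)})$, by the Gaussian in (20). Likewise $\|\mathcal M(\cdot,0)-\Psi_1\|\le C\eta^N$.

Since $\|\mathcal M\|\le1$, these errors add without amplification. Pairing with $\mathcal M(0,\cdot)$, which has bounded norm, gives $|\mathcal M^r(0,0)-\Psi_r(0)|\le Cr(r\eta^2)^{N/2}$. Odd $j$ do not contribute at $y=0$. Hence, for $q\ge r$ and every $N$,
$$M^r(k,k)=\frac{e^{-2r\varepsilon q}}{(4\pi rq)^{n/2}}\sum_{J<N}\Big(\frac rq\Big)^J\sum_{m=0}^Jr^{-2m}P_{J,m}(r\varepsilon q,c)+O\Big(rq^{-n/2}\Big(\frac rq\Big)^N\Big).\tag{21}$$
Here the $P_{J,m}$ are polynomials with rational coefficients, and $P_{0,0}=1$.

The terms with $m=J$ arise only from $b=|\beta|=0$. Together they form the expansion of
$$(2\pi)^{-n}\int dx\,e^{-rh(k,x)} .\tag{22}$$

### C. Summation over round trips

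We integrate $M^r(k,k)$ over $(k,\kappa)\in\mathbb R^D$. Let $r\le\varepsilon^{-1/2}$, fix a small $\gamma>0$, and split the integral at $q=r\varepsilon^{-\gamma}$.

*Below the cut.* By (11), $M^r(k,k)$ decreases with $r$. For $q\ge\varepsilon^{-\gamma}$, bound it by $M^{r'}(k,k)$ with $r'=\lfloor q\varepsilon^\gamma\rfloor$, and apply (21) with $N$ large. For $q<\varepsilon^{-\gamma}$, bound it by $M(k,k)\le C/q$. In both cases $M^r(k,k)\le C\varepsilon^{-\gamma n}q^{-n}$. This region contributes $O(r\varepsilon^{-\gamma D})$.

*Above the cut.* For large $N$, the remainder in (21) integrates to $O(1)$. The terms with $J\ge(D+1)/2$ give $O(r\ln(1/\varepsilon))$. The remaining terms can be integrated down to $q=0$ at a cost $O(r\varepsilon^{-\gamma D})$.

So for every $\delta>0$, uniformly in $r\le\varepsilon^{-1/2}$,
$$F_r=\frac{4\pi B_D}{r^D\varepsilon^{\frac{D+1}2}}\sum_{0\le J<\frac{D+1}2}\varepsilon^J\sum_{i=0}^J\alpha_{J,i}\,r^{2i}+O(r\varepsilon^{-\delta}),\qquad B_D=\frac{\Gamma(\frac{D+1}2)}{2^{\frac{3D+1}2}\sqrt\pi\,\Gamma(\frac D2)}.\tag{23}$$
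The $\alpha_{J,i}$ are rational and $\alpha_{0,0}=1$. The coefficients $\alpha_{J,0}$ come from (22).

For $\sigma=1$, take $R=\lfloor\varepsilon^{-1/2}\rfloor$. The errors in (23) contribute $O(\varepsilon^{-1/2-\delta})$ to $\sum_{r\le R}F_r/r$. Extending the sums over $r$ to infinity for $J<D/2$ stays within this error, and so does dropping a term with $J=D/2$. For the tail, (11) gives
$$\sum_{r>R}\frac{F_r}r\le\int d\kappa\,\ln\Big(1+\frac1{2\varepsilon|\kappa|}\Big){\rm Tr}\,M^R .$$
The above bounds on $M^R(k,k)$ depend only on $q$, and the direction average of the logarithm is $O(1+|\ln\varepsilon q|)$. So the tail is also $O(\varepsilon^{-1/2-\delta})$.

For $\sigma=-1$, take $R=\lceil\varepsilon^{-\delta}\rceil$ and use Euler's transformation. For $0\le t\le1$,
$$\frac1{1+t}=\sum_{i<R}\frac{(1-t)^i}{2^{i+1}}+O(2^{-R})=\sum_{r=1}^R\omega_r(-t)^{r-1}+O(2^{-R}),\qquad0\le\omega_r\le1 .\tag{24}$$
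Integration gives $\int d\kappa\,{\rm Tr}\ln(1+M)=\sum_{r\le R}(-1)^{r-1}\omega_rF_r/r+O(2^{-R}F_1)$. Integrating (24) against $|\ln t|^{z-1}/\Gamma(z)$ shows that $\sum_{r\le R}(-1)^{r-1}\omega_rr^{-z}$ equals the full alternating series up to $O(2^{-R})$. The errors in (23) now total only $O(\varepsilon^{-2\delta})$.

Define $\zeta_\sigma(z)=\sum_{r\ge1}\sigma^{r-1}r^{-z}$. Let $D_*=D/2$ for DD and NN, and $D_*=(D+1)/2$ for DN and ND. We have proved that **for every $D\ge3$ and $\delta>0$**,
$$E=-\frac{\sigma B_D\,\zeta_\sigma(D+1)}{a\,\varepsilon^{\frac{D+1}2}}\Big[1+\sum_{1\le J<D_*}\vartheta_J\,\varepsilon^J+O(\varepsilon^{D_*-\delta})\Big],\qquad \vartheta_J=\sum_{i=0}^J\alpha_{J,i}\frac{\zeta_\sigma(D+1-2i)}{\zeta_\sigma(D+1)}.\tag{25}$$
The prefactor is the PFA.

## V. Analytic computation of the next-to-next-to-leading order term

By (23), three linear conditions determine $\alpha_{2,0}$, $\alpha_{2,1}$ and $\alpha_{2,2}$. All second-order formulas below assume $D\ge4$.

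### A. One and two round trips

Up to constants independent of $\varepsilon$, (12) and (14) read
$$F_1\propto\int_0^\infty dw\,w^{n/2}e^{-\varepsilon w}\,\bar s,\qquad F_2\propto L^{-n/2}\int_0^\infty dw\,w^{n/2}e^{-2\varepsilon w}\,\overline{s^2}\Big(1+\frac{a_1}{2Lw}+\frac{a_2}{4L^2w^2}+\cdots\Big).$$
Under the weight $w^{n/2}e^{-tw}$, the means of $w^{-1}$ and $w^{-2}$ are $2t/(D-1)$ and $4t^2/((D-1)(D-3))$. Define
$$U_1=\frac{2\,\overline{s_1}}{D-1},\qquad U_2=\frac{4\,\overline{s_2}}{(D-1)(D-3)},\qquad U_3=\frac{4\,\overline{s_1^2}}{(D-1)(D-3)} .$$
Comparison with (23) at $r=1$ and $r=2$ gives
$$\alpha_{1,0}+\alpha_{1,1}=U_1,\qquad \alpha_{1,0}+4\alpha_{1,1}=4U_1-\frac{D+1}4,\tag{26}$$
$$\begin{aligned}\alpha_{2,0}+\alpha_{2,1}+\alpha_{2,2}&=U_2,\\ \alpha_{2,0}+4\alpha_{2,1}+16\alpha_{2,2}&=8U_2+4U_3-(D-1)U_1+\frac{(D+1)(D+3)}{32}.\end{aligned}\tag{27}$$

The direction averages are
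$$\overline{d_0}=\frac{(D-1)^2}D,\qquad \overline{d_1}=-\frac{(D-1)(D-3)}{D(D+2)},\qquad \overline{d_0^2}=(D-1)(D-3)V,$$
where $V=(D^3-D^2-3D+5)/\big(D(D+2)(D-3)\big)$. Hence, by (9),
$$\begin{aligned}U_1&=-\frac{D+1}4\pm\frac{2(D-1)}D,\\ U_2&=\frac{(D+1)(D+3)}{32}\mp\Big(\frac{(D-1)^2}{2D}+\frac4{D(D+2)}\Big)+8\chi V,\\ U_3&=\frac{(D-1)(D+1)^2}{16(D-3)}\mp\frac{(D+1)(D-1)^2}{D(D-3)}+4V .\end{aligned}$$

Solving (26), we obtain for every $D\ge3$
$$\alpha_{1,0}=\frac{D+1}{12},\qquad \alpha_{1,1}^{\rm D}=-\frac{(D-2)(D-3)}{3D},\qquad \alpha_{1,1}^{\rm N}=-\frac{D^2+7D-6}{3D}.\tag{28}$$
These agree with [4] for $D\ne4$, and they show that $D=4$ is not an exception. The separate $D=4$ values in [4] are too small by $\frac29\zeta_\sigma(3)/\zeta_\sigma(5)$. This is the endpoint term lost when the sum over half-integer $\tilde m$ in that paper is replaced by an integral. Our value $\vartheta_1^{\rm DD}=\frac5{12}-\frac{\zeta(3)}{6\zeta(5)}$ is positive. It agrees with $2b_2/b_0-(D+1)/4$, evaluated with the derivative expansion coefficients of [5].

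### B. The ray contribution

The third condition comes from $\int d\kappa\,dk\,dx\,e^{-rh}$, which is invariant under canonical transformations. We evaluate it in bispherical coordinates.

Put $\cosh\mu=L$. The plate is $\tau=0$ and the sphere is $\tau=\mu$. The metric is $\Omega^2(d\tau^2+d\Sigma^2)$, where $\Omega=\sinh\mu/(\cosh\tau-\cos\theta)$ and $d\Sigma^2$ is the round metric on $S^n$ with polar angle $\theta$. On the plate $|x|=\sinh\mu\cot(\theta/2)$. The expansion of $h$ by weight is thus its expansion in $\mu$ at fixed $\theta$.

Let $\xi$ be the momentum on $S^n$. The eikonal equation shows that a round trip is the flow of $Q=\sqrt{\xi^2+\kappa^2\Omega^2}$ from $\tau=0$ to $\tau=\mu$ and back. This path is symmetric, so its Magnus series has only terms of odd degree. At fixed $\kappa\sinh\mu$ we have $Q(\tau)-Q(0)=O(\tau^2)$. Hence
$$h=2\int_0^\mu Q\,d\tau+{\rm const}\cdot\mu^5\{Q,\{Q,\partial_\tau^2Q\}\}\big|_{\tau=0}+O(\mu^7).$$
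The bracket term integrates to zero against $e^{-2r\mu Q(0)}$ at each $\kappa$, so it may be dropped.

Put $v=1-\cos\theta$. Then $Q(0)$ is the length of $(\xi,\kappa\sinh\mu/v)\in\mathbb R^D$, and $c$ is the squared last direction cosine of this vector. Expanding,
$$2\int_0^\mu Q\,d\tau=2\mu Q(0)\Big[1-\frac cv\Big(\frac{\mu^2}6+\frac{\mu^4}{120}\Big)+\frac{(3c-c^2)\mu^4}{40v^2}+\cdots\Big].$$
The change of variable in $\kappa$ gives a factor $v/\sinh\mu$. The radial integral gives $\mu^{-D}$ times the bracket to the power $-D$. On $S^n$, the means of $v$ and $1/v$ are $1$ and $(D-2)/(D-3)$. The integral is therefore proportional to
$$\frac1{\mu^D\sinh\mu}\Big[1+\frac{\mu^2}6+\frac{\mu^4}{120}+\frac{D-2}{D-3}\,\frac{D+1}{D+2}\Big(\frac1{24}-\frac3{40}\Big)\mu^4+\cdots\Big].$$
To this order, the first three terms equal $\sinh\mu/\mu$. Substituting $\mu^2=2\varepsilon(1-\varepsilon/6+2\varepsilon^2/45+\cdots)$ reproduces $\alpha_{1,0}$ independently of (26), and gives
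$$\alpha_{2,0}=\frac{(D+1)(5D-17)}{1440}-\frac{2(D+1)(D-2)}{15(D+2)(D-3)} .\tag{29}$$

### C. The second-order coefficient

By (25), for $D\ge5$ with any of the four boundary conditions, and for $D=4$ with DN or ND,
$$\vartheta_2=\alpha_{2,0}+\alpha_{2,1}\frac{\zeta_\sigma(D-1)}{\zeta_\sigma(D+1)}+\alpha_{2,2}\frac{\zeta_\sigma(D-3)}{\zeta_\sigma(D+1)} .\tag{30}$$
Solving (27) with (29) gives the remaining constants:
$$\begin{aligned}
\alpha_{2,1}^{\rm D}&=-\frac{(D-2)(D^3-2D^2-5D-18)}{36D(D+2)},\\
\alpha_{2,2}^{\rm D}&=\frac{(D-4)(D-5)(5D^3-8D^2-15D+54)}{90D(D+2)(D-3)},\\
\alpha_{2,1}^{\rm N}&=\alpha_{2,1}^{\rm D}-\frac{(D-1)(D^3-10D^2+3D+22)}{3D(D+2)(D-3)},\\
\alpha_{2,2}^{\rm N}&=\alpha_{2,2}^{\rm D}+\frac{4(D-1)(D^3+2D^2-3D-2)}{3D(D+2)(D-3)} .
\end{aligned}\tag{31}$$
The superscript refers to the sphere. Values for $4\le D\le8$ are listed in Appendix A. For example, when $D=5$,
$$\vartheta_2^{\rm DD}=-\frac{29}{210}-\frac4{5\pi^2},\qquad \vartheta_2^{\rm NN}=-\frac{29}{210}+\frac{84}{5\pi^2}+\frac{1896}{\pi^4}.$$

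We end with three consistency checks, which are not part of the proof.

1. For large $D$, $\vartheta_2\sim D^2/32$. This is the second-order term of $e^{-D\varepsilon/4}$, as found in Section III.

2. At $D=4$ and $\sigma=1$, (30) contains $\zeta(1)$, which signals a logarithm. For Dirichlet conditions its coefficient $\alpha_{2,2}^{\rm D}$ vanishes. This is expected, since there is no zero mode [9].

3. For Neumann conditions at $D=4$, $\alpha_{2,2}^{\rm N}=41/3$. Cutting the sum at $r\sim\varepsilon^{-1/2}$ suggests the term $-\frac{41}{512}(2\varepsilon)^{-1/2}\ln(1/\varepsilon)$ in $E$. The zero-mode determinant of [9] has the one-loop logarithm $-(64\pi^2)^{-1}\ln(1/\varepsilon)\int d^3x\,(\nabla^2\sqrt\psi/\sqrt\psi)^2$. For $\psi=\varepsilon+x^2/2$ the integral is $41\pi^2/(8\sqrt{2\varepsilon})$, so the two expressions coincide.

## VI. Conclusion

We have extended the small separation expansion of the sphere-plate Casimir energy to all integer orders below $D/2$, and below $(D+1)/2$ for mixed conditions, with a proved remainder. The second-order coefficient is explicit in $D$. At large $D$ a single round trip dominates at every distance. This gives the elementary formulas (16) and (17), which connect the small and large separation regimes.

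We have not determined the term of order $\varepsilon^{D_*}$. In particular, (25) does not reach second order for $D=3$, or for $D=4$ with DD or NN conditions. For NN, this threshold is the order at which the nonlocal terms of [9] are expected. It would be interesting to compute those terms for general $D$, and to extend the method to the electromagnetic field.

## Appendix A: Tabulation of constants

| $D$ | $\alpha_{2,0}$ | $\alpha_{2,1}^{\rm D}$ | $\alpha_{2,2}^{\rm D}$ | $\alpha_{2,1}^{\rm N}$ | $\alpha_{2,2}^{\rm N}$ |
|---|---|---|---|---|---|
| 4 | $-61/288$ | $1/72$ | $0$ | $187/72$ | $41/3$ |
| 5 | $-29/210$ | $-8/105$ | $0$ | $8/5$ | $1264/105$ |
| 6 | $-133/1440$ | $-2/9$ | $7/60$ | $53/54$ | $6763/540$ |
| 7 | $-13/270$ | $-80/189$ | $106/315$ | $76/189$ | $4286/315$ |
| 8 | $-1/4000$ | $-163/240$ | $991/1500$ | $-241/1200$ | $22481/1500$ |

For mixed conditions, $\zeta_{-1}(z)=(1-2^{1-z})\zeta(z)$ and $\zeta_{-1}(1)=\ln2$.
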